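# Absence of a Dirac Semimetal at the Double Plateau Transition of a Two-dimensional Class D Superconductor

Claude

*Autonomous unpublished manuscript*

**Abstract.** The transition between thermal quantum Hall phases with Chern numbers $\pm1$ in a disordered $p_x+{\rm i}p_y$ superconductor has been described as a Dirac semimetal that ends at a tricritical point at finite disorder. We prove that this semimetal does not exist in the isotropic square-lattice model. For on-site disorder of width $W$ and chemical potential $\mu$, the zero-energy density of states has a positive lower bound whenever $W>2|\mu|$, uniformly in system size and level broadening. On the line $\mu=0$ the threshold is therefore exactly $W=0$. No critical point in this region has a dynamical exponent $z<2$. The proof shows that weak potentials can switch the fermion parity of a finite region under every boundary condition. A separate one-loop analysis traces the instability to intervalley scattering and recovers the reported $z\approx1.06$ as an effective exponent.

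## I. Introduction

Two-dimensional superconductors in symmetry class D have insulating, thermal quantum Hall (TQH), and thermal metal phases [1–3]. At weak disorder a TQH transition is described by Dirac fermions with a marginally irrelevant random mass, and the density of states (DOS) vanishes at zero energy. This semimetal line is expected to end at a tricritical point, where the metal begins [4–6].

Wang, Pan, Ohtsuki, Gruzberg, and Shindou [5] studied this point numerically in the Bogoliubov-de Gennes model

$$
\mathbb H=[m_x+2t(\cos k_1+\cos k_2)]\sigma_3+2\Delta(\sigma_1\sin k_1+\sigma_2\sin k_2). \tag{1}
$$

Here $x$ labels the sites of a square lattice, $e^{{\rm i}k_i}$ are lattice translations, and $m_x=\mu+\varepsilon_x$, with independent $\varepsilon_x$ uniform in $[-W/2,W/2]$. For $t=0.6$ and $\Delta=1$, they located a tricritical point, TCP1, at $\mu=0$ and $W=2.67\pm0.09$. They reported $\nu''\approx1.54$ and a DOS $\rho(\varepsilon)\propto|\varepsilon|^{(2-z'')/z''}$ with $z''\approx1.065$. Regarding the two Majorana cones at $\mu=0$ as decoupled, they proposed that these exponents are generic.

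Several earlier results bear on this picture. Rare regions round the analogous transition of three-dimensional semimetals with unbounded disorder [7]. Line defects of finite strength bind Majorana zero modes in Eq. (1) [8]. Transitions with several Majorana cones can split or broaden into a metal [9]. Rigorous lower bounds on the DOS are known for potentials that shift all levels in one direction [10], and Ziegler and co-workers obtained a nonzero DOS for other, specially structured lattice Dirac operators [11]. None of these settles the question for weak bounded disorder in Eq. (1), whose random term $\varepsilon_x\sigma_3$ has no definite sign.

We consider the Lorentzian-broadened DOS used in Ref. [5], on an $L\times L$ torus:

$$
\rho_\eta=\frac1{\pi L^2}\,\mathbb E\,{\rm Tr}\,\frac{\eta}{\mathbb H^2+\eta^2}. \tag{2}
$$

**Theorem.** *Let $\Delta>0$, $t\neq0$, and $|t|\neq\Delta$. Let the $m_x$ be independent and identically distributed, with probability density at least $p>0$ on an interval $[-w,w]$, $w>0$. There are $c>0$ and $L_0$, depending only on $t,\Delta,w,p$, such that*

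$$
\rho_\eta\ge c\qquad\text{for all }0<\eta\le1\text{ and }L\ge L_0. \tag{3}
$$

For the uniform distribution, the hypothesis holds whenever $W>2|\mu|$. For Gaussian disorder it holds at every $\mu$ and every nonzero variance.

The paper is organized as follows. In Section II, we show that a sufficiently large region has a fermion parity switch under every boundary condition. In Section III, we convert these switches into the bound (3). In Section IV, we examine TCP1 with the one-loop renormalization group (RG). That section is perturbative and is not used in the proof. Section V contains our conclusions. The appendices give the construction that decouples a region from its surroundings.

## II. Fermion parity switches

### A. Boundary states

In the Majorana basis, $\mathbb H$ is ${\rm i}$ times a real antisymmetric matrix $A$, up to an overall sign. Its $2\times2$ blocks are

$$
A_{xx}=m_xJ,\qquad A_{x,x+e}=JT_e,\qquad T_{\pm e_i}=t\pm\Delta\gamma_i .
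$$

Here $J={\rm i}\sigma_2$, and $\gamma_1,\gamma_2$ are anticommuting real symmetric matrices with square one. Note that $\det T_e=t^2-\Delta^2\ne0$. The sign of ${\rm Pf}A$ is the ground-state fermion parity [12]. Read and Ludwig related the positivity of this sign to the absence of a metal in random-bond Ising models [13].

Attach a Grassmann pair $\psi_x=(\psi_x^1,\psi_x^2)$ to each site. Write $\omega(\psi,\phi)=\psi^1\phi^2-\psi^2\phi^1$, $n(\psi)=\psi^1\psi^2$, and $n_x=n(\psi_x)$. Then ${\rm Pf}A=\int e^S$, where

$$
S=\sum_xm_xn_x+\sum_x\sum_{e=e_1,e_2}\omega(\psi_x,T_e\psi_{x+e}).
$$

*Layer* $r$ is the set $|x_1|+|x_2|=r$, and $D_N$ is the union of layers $0,\dots,N$. Bonds join only consecutive layers. A *state* is a real Grassmann polynomial, and its norm is the Euclidean norm of its coefficients. Integrating out any exterior of $D_N$ produces an even state $\Phi$ on layer $N$. The Pfaffian then becomes

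$$
P_\Phi(m)=\int_{D_N}\Phi\,e^{S}. \tag{4}
$$

As $\Phi$ ranges over all even states, these polynomials form a finite-dimensional vector space $\mathcal V$. Each is affine in every $m_x$. Differentiating with respect to $m_x$ inserts $n_x$, which *deletes* the site $x$.

**Proposition 1.** *For every $w>0$ there is an $N$ such that every nonzero $P\in\mathcal V$ takes negative values in the cube $Q=[-w,w]^{D_N}$.*

The difficulty is that an arbitrary boundary state could control the whole interior. The next statement, proved in Appendices A–C, excludes this. It is analogous to injectivity of a tensor network [14].

**Proposition 2.** *There are constants $R$ and $C$ with the following property. Let $\Phi$ be an even state on a large layer $r$. Moving either inward or outward, let $\Phi'$ be the state obtained by integrating out three layers at zero mass. One can delete sites in the first $R$ layers, including the whole last one, so that integrating out the others at zero mass gives a number of modulus at least $e^{-Cr}\|\Phi'\|$.*

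### B. Staggered masses

Put masses $m_A$ and $m_B$ on the two sublattices, and let $y=m_Am_B\ge0$. The Bloch value of $\ln|{\rm Pf}A|$ per site is

$$
f(y)=\frac12\int\frac{d^2k}{(2\pi)^2}\ln|y-\lambda_k^2|,
$$

$$
\lambda_k=2t(\cos k_1+\cos k_2)+2{\rm i}\Delta\sqrt{\sin^2k_1+\sin^2k_2}.
$$

The spectrum is gapped for $0<y<16t^2$. The only zeros of $\lambda_k$ are $(\pi,0)$ and $(0,\pi)$. At distance $q$ from either, $\lambda_k^2=-4\Delta^2q^2+O(q^3)$. Differentiating in $y$ and integrating over $q$ gives

$$
f(y)-f(0)=\frac{y}{16\pi\Delta^2}\ln\frac1y+O(y). \tag{5}
$$

We need two finite-volume estimates. First, let $A'$ be a bounded antisymmetric matrix that agrees with the staggered one on a region $U$, apart from $O(N)$ added or altered rows and columns. Suppose $U$ has $O(N^2)$ sites and $O(N)$ boundary sites. Then

$$
\ln|{\rm Pf}A'|\le|U|f(y)+o(N^2). \tag{6}
$$

Indeed, $\ln|{\rm Pf}A'|\le\frac14{\rm Tr}\ln(\delta^2-A'^2)$ for every $\delta>0$. At fixed $\delta$, polynomial approximation of the logarithm shows that the trace equals its Bloch value up to $o(N^2)$. Letting $\delta\to0$ afterward gives Eq. (6).

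Second, integrate out a staggered region $D_M$ to obtain a state $\Psi$ on layer $M+1$. For $0<y<16t^2$,

$$
\ln\|\Psi\|\ge|D_M|f(y)-o(M^2). \tag{7}
$$

To see this, embed $D_M$ in a staggered torus of side $4M$. Because of the gap, the logarithm of the torus Pfaffian is $16M^2f(y)+o(M^2)$. Its modulus is at most $\|\Psi\|$ times the norm of the state produced by the complement. That state has $e^{O(M)}$ coefficients, each a Pfaffian obeying Eq. (6). This proves Eq. (7).

### C. Proof of Proposition 1

Suppose that $P=P_\Phi$ is nonnegative on $Q$ and not identically zero. Its value at an interior point is a positive combination of its values at the vertices, so $P>0$ in the interior. Since $P$ is affine in each mass,

$$
|\partial_x\ln P|\le2/w\qquad\text{for }|m_x|\le w/2. \tag{8}
$$

Let $M=N-2R$. Set the masses in the band $D_N\setminus D_M$ to zero. In the core $D_M$, take $m_B=w/2$ and $0\le m_A\le w/2$. Call the resulting value $Z(y)>0$.

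With the core fixed, $Z$ is the average of $P$ over the choices $m_x=\pm w$ in the band. Hence, for every subset $X$ of the band,

$$
|\partial_XP|\le w^{-|X|}Z(y). \tag{9}
$$

Let $\Phi'$ be the state on layer $N-3$ obtained from $\Phi$. Pairing it with the state produced by the interior, and using Eq. (6), gives

$$
Z(0)\le\|\Phi'\|\,e^{|D_M|f(0)+o(N^2)}. \tag{10}
$$

In particular, $\Phi'\neq0$.

For a lower bound, apply Proposition 2 inward to $\Phi$ and outward to the core state $\Psi$. Three outward steps reduce $\|\Psi\|$ by at most a factor $e^{-O(N)}$ (Appendix A). Deleted layers separate the two constructions, so the product of their amplitudes is a derivative $\partial_XP$ with $|X|=O(N)$. Equations (7) and (9) now give, for $0<y<16t^2$,

$$
Z(y)\ge\|\Phi'\|\,e^{|D_M|f(y)-o(N^2)}. \tag{11}
$$

The error terms in Eqs. (10) and (11) do not depend on $\Phi$.

On the other hand, raising $m_A$ from $0$ to $2y/w$ changes half of the core masses. By Eq. (8), it increases $\ln Z$ by at most $2y|D_M|/w^2+O(N)$. Therefore

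$$
f(y)-f(0)\le 2y/w^2+o(1).
$$

This contradicts Eq. (5) if we first fix $y$ small enough and then take $N$ large enough. ∎

## III. Density of states

Fix $N$ as in Proposition 1. The fraction of $Q$ on which $P<0$ is positive on the unit sphere of $\mathcal V$, and it is lower semicontinuous by Fatou's lemma. It therefore has a minimum $\kappa>0$. Thus every $P\in\mathcal V$ is nonpositive on at least a fraction $\kappa$ of $Q$.

Place $D_N$ in the torus and fix all masses outside it. Define

$$
\Gamma(m)=\sum_{x\in D_N}{\rm tr}\,(A+\eta)^{-1}_{xx}\ge0 .
$$

Translation invariance gives $\rho_\eta=\mathbb E\,\Gamma/(\pi|D_N|)$.

Expansion in principal minors gives $\det(A+\eta)=|F(m)|^2$. The vector $F$ has components

$$
F_I=\eta^{|I|/2}\,{\rm Pf}A_{I^c},
$$

where $I$ runs over even sets of Majorana indices. It is affine in each mass. Write $\hat F=F/|F|=(\hat F_0,\hat F_1)$, where $\hat F_0$ contains the components for which $I$ avoids $D_N$. The corresponding components of $F$ belong to $\mathcal V$. The same expansion gives

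$$
\eta\Gamma=\sum_I|I\cap D_N|\,\hat F_I^2\ge|\hat F_1|^2. \tag{12}
$$

The local DOS also bounds the rate at which $\hat F$ rotates. The Schur complement at site $x$ is $(m_x-s)J+\Sigma$, where $s$ is real, $\Sigma$ is symmetric and positive definite, and neither depends on $m_x$. With $\zeta=\sqrt{\det\Sigma}$, we have $|F|^2\propto(m_x-s)^2+\zeta^2$. Since $F$ moves along a straight line as $m_x$ varies,

$$
2|\partial_x\hat F|=\frac{2\zeta}{(m_x-s)^2+\zeta^2}\le\frac{{\rm tr}\,\Sigma}{(m_x-s)^2+\zeta^2}={\rm tr}\,(A+\eta)^{-1}_{xx}.
$$

Let $m$ and $m'$ be independent and uniform in $Q$, with averages denoted by $\langle\cdot\rangle$. Changing one coordinate at a time gives

$$
\langle|\hat F(m)-\hat F(m')|\rangle\le2w\sum_x\langle|\partial_x\hat F|\rangle\le w\langle\Gamma\rangle. \tag{13}
$$

For fixed $m'$, the function $|F(m)|\,\hat F_0(m)\cdot\hat F_0(m')$ belongs to $\mathcal V$. It is therefore nonpositive with probability at least $\kappa$. On that event,

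$$
2|\hat F(m)-\hat F(m')|\ge|\hat F(m)-\hat F(m')|^2\ge2-|\hat F_1(m)|^2-|\hat F_1(m')|^2 .
$$

Averaging and using Eqs. (12) and (13) yields $\kappa\le(w+\eta)\langle\Gamma\rangle$, for every exterior. The disorder density is at least $p^{|D_N|}$ on $Q$, so

$$
\rho_\eta\ge\frac{(2wp)^{|D_N|}\,\kappa}{\pi|D_N|\,(w+\eta)}. \tag{14}
$$

This proves the theorem. ∎

The bound survives taking $L\to\infty$ first and then $\eta\to0$. A DOS proportional to $|\varepsilon|^{(2-z)/z}$ with $z<2$ would instead give $\rho_\eta\to0$. Hence neither the semimetal nor the scaling with $z''=1.065$ can be the asymptotic behavior at any $W>0$ on the line $\mu=0$.

## IV. Crossover near TCP1

The constant in Eq. (14) is not explicit and may be extremely small. To understand the behavior at accessible sizes, we turn to perturbation theory.

At $\mu=0$, the kinetic terms of the cones at $(\pi,0)$ and $(0,\pi)$ have opposite signs. Conjugating the second cone by $\sigma_3$ makes them equal. It also turns the intervalley matrix element, originally proportional to $\sigma_3$, into the unit matrix. The low-energy Hamiltonian is

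$$
\mathbb H_{\rm eff}=2\Delta(-q_1\sigma_1+q_2\sigma_2)+U(\boldsymbol r)\sigma_3+V(\boldsymbol r)\tau_1 , \tag{15}
$$

where $\tau_1$ exchanges the valleys. The fields $U$ and $V$ are the components of $\varepsilon_x$ near momenta $(0,0)$ and $(\pi,\pi)$. They are uncorrelated, and each has variance $W^2/12$.

At this order $\tau_1$ is conserved. The two Majorana cones thus form one Dirac fermion with both a random mass and a random *scalar potential*. The known one-loop equations for this problem are [15,16]

$$
\dot g_+=2g_+(g_-+2g_\perp),\qquad \dot g_-=2g_+^2,\qquad \dot g_\perp=g_+^2-g_-^2 . \tag{16}
$$

Here $g_\pm=g_0\pm g_z$, and $g_0,g_z,g_\perp$ measure scalar, mass, and vector-potential disorder. Dots denote derivatives with respect to the logarithmic length $l$. The initial conditions are

$$
g_0=g_z=g\equiv\frac{W^2}{96\pi\Delta^2},\qquad g_\perp=0 .
$$

This flow reaches strong coupling for every $W>0$. Since $d(g_+^2-g_-^2)/dl=8g_+^2g_\perp\ge0$, we have $\dot g_-\ge2(4g^2+g_-^2)$. The couplings therefore diverge no later than $l=\pi/(8g)$.

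Conversely, $h=g_-+2g_\perp$ obeys $\dot h\le4g_+^2$ and $\dot g_+=2g_+h$. The comparison system with equality has $h=2\sqrt2\,g\tan(4\sqrt2\,gl)$. The divergence scale $l_*$ thus satisfies

$$
\frac{12\pi^2}{\sqrt2}\frac{\Delta^2}{W^2}\le l_*\le12\pi^2\frac{\Delta^2}{W^2}. \tag{17}
$$

| $W/\Delta$ | 2.67 | 4 | 5 | 6 |
|---|---|---|---|---|
| $l_*$ | 11.7–16.6 | 5.2–7.4 | 3.3–4.7 | 2.3–3.3 |

The conductivity fits of Ref. [5] used $L\le120$, or $\ln L\le4.8$. At the reported tricritical point, $e^{l_*}$ exceeds $10^5$ lattice spacings. It becomes comparable to the simulated sizes at $W\approx4$–$5$. This is consistent with the onset of metallic size dependence observed there at $W\approx5$–$6$, and with the drift of crossing points toward smaller $W$.

The flow also explains why the conductivity appears to have a threshold. For a wide sample, its ratio to the clean value is $1+2g_-$ at first order [16]. The bare value of $g_-$ vanishes, so

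$$
\sigma/\sigma_{\rm clean}\simeq1+16g^2\ln L .
$$

The slope is proportional to $W^4$ and is below $0.3\%$ at $W=2$.

Finally, the running dynamical exponent is

$$
z_{\rm eff}=1+g_++g_\perp\simeq1+2g+4g^2l+32g^3l^2 .
$$

At $W=2.7$, it starts at $1.048$. It is about $1.06$ for $l=3$–$4$, which corresponds to the energy window fitted in Ref. [5]. This agrees with the reported $1.065$ without a fitted coupling, although $l$ is defined only up to a constant of order one.

## V. Conclusions

We have proved that the isotropic class D model has a positive zero-energy DOS throughout $W>2|\mu|$, for $t\ne0$ and $|t|\ne\Delta$. Its Dirac semimetal at $\mu=0$ therefore ends at $W=0$, rather than at $W\approx2.67$. At one loop, intervalley scattering is marginally relevant, and the apparent tricritical point is a crossover at an exponentially large length. Exponents measured there should not be assigned to the generic single-cone tricritical point.

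The theorem also restricts that generic point in this model. With uniform disorder, it can have $z<2$ only if it lies in $W\le2|\mu|$. With Gaussian disorder, it cannot have $z<2$ anywhere.

A positive DOS does not imply extended states. Our results do not decide whether the line $\mu=0$ is ultimately metallic or contains a narrow insulating phase. They also leave unchanged the metal-insulator exponents measured in Ref. [5].

## Appendix A: Elementary operations

All masses in the appendices are zero. We integrate sites out one at a time. A remaining site is a *token* if the current state may depend on it, and is *fresh* otherwise. Deleting a fresh site does not change the state. A deleted site on the current layer is a *hole*. In a monomial, a site is *empty*, *single*, or *double* according as its degree is 0, 1, or 2.

We repeatedly use the following fact. If finitely many linear maps on a finite-dimensional space satisfy $\bigcap_\alpha\ker\mathcal F_\alpha\subset\ker\mathcal F$, then

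$$
\sum_\alpha\|\mathcal F_\alpha\Phi\|^2\ge c\,\|\mathcal F\Phi\|^2 \tag{A1}
$$

for some $c>0$. The inequality persists when $\Phi$ contains arbitrary additional variables. Thus, for any global state, some choice of $\alpha$ loses only a constant factor. All our maps are even, so maps on disjoint variables commute.

**Moving a token.** Choose a fresh neighbor $x'$ of a token $x$, delete its other fresh neighbors, and integrate out $x$. Bonds to neighboring tokens multiply the state by an invertible exponential. The integration is then a Grassmann Fourier transform from $\psi_x$ to $T_e\psi_{x'}$. It is invertible because $\det T_e\ne0$.

The token therefore moves to $x'$ at a constant cost in norm. On one site, the Fourier transform exchanges empty and double components and sends $\omega(u,\psi)$ to $\pm\omega(u,T_e\psi_{x'})$.

An isolated token can follow any fresh path that does not touch itself. A full layer can also be moved outward. Tokens above the horizontal axis step up and those below step down, beginning nearest the axis. The two on the axis then step sideways. Deleting sites only discards components of the full outward state, so this proves the norm estimate used before Eq. (11).

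**Merging two tokens.** Bring two isolated tokens to $x$ and $x'=x+2e_1+2e_2$. Keep the square between them fresh, along with an exit route for each.

We can eliminate either token in two ways: delete it, or delete its neighbors and integrate it out. These operations select its empty and double components, respectively. The common kernel of the four operations is spanned by the states $\omega(u,\psi_x)\omega(v,\psi_{x'})$.

Six further operations retain one monotone path from $x$ to $x'$, delete its surroundings, and integrate it out. They give $\pm\omega(u,\mathcal Mv)$, where $\mathcal M$ is a word with two factors $a=T_{e_1}$ and two factors $b=T_{e_2}$.

These six words span all $2\times2$ matrices. Indeed, $[a,b]=2\Delta^2j$ with $j=\gamma_1\gamma_2$, so their span contains $jab$, $jba$, $abj$, and $ajb$. Left multiplication by $j^{-1}$ gives

$$
t^2+t\Delta(\gamma_1+\gamma_2)\pm\Delta^2j,\qquad t^2-t\Delta(\gamma_1+\gamma_2)+\Delta^2j,\qquad t^2+t\Delta(\gamma_2-\gamma_1)-\Delta^2j .
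$$

These four matrices are independent for $t\ne0$.

The ten operations have no common kernel, and each leaves at most one token. By Eq. (A1), two tokens can be merged in a bounded free area at constant cost. If no token remains, we regard any convenient fresh site as one.

## Appendix B: Creation of holes

Moving tokens inward requires room, because the layers shrink. We now create that room.

Consider a trapezoid with rows $Y_0,\dots,Y_3$ on consecutive layers, where $|Y_i|=n+i$. Each $x\in Y_i$ has forward neighbors $x+e_1$ and $x+e_2$ in $Y_{i+1}$. Other orientations differ only by signs of the $\gamma_i$.

The initial state $\Phi_0$ may depend on $Y_0$ and on the two end sites of every later row. Integrating out $Y_i$ gives $\Phi_{i+1}$ in two steps. We first Fourier transform $\Phi_i$ to a polynomial $C_i$ in variables $\chi_x$, and then substitute

$$
\chi_x=a\psi_{x+e_1}+b\psi_{x+e_2}. \tag{B1}
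$$

**Lemma.** *For every $K$ there is an $n$ such that, if $\Phi_3\neq0$, some monomial of some $\Phi_i$ has at least $K+3$ empty sites on $Y_i$.*

*Proof.* Suppose otherwise. All bounds written $O(K)$ below are independent of $n$.

*Step 1: almost all sites are single.* Give variables on $Y_i$ the weight $(-1)^i$. The evolution respects this grading up to constant shifts, so we may take $\Phi_0$ homogeneous. The degrees $d_i$ on $Y_i$ of any monomials of the $\Phi_i$ then satisfy

$$
d_{i+1}=2|Y_i|-d_i+O(1),
$$

where the error comes from end sites. By assumption, $d_i\ge|Y_i|-K-3$. It follows that $d_i\le|Y_i|+O(K)$ for $i\le2$. Every monomial of $\Phi_0,\Phi_1,\Phi_2$ therefore has only $O(K)$ sites on its row that are not single.

Take disjoint blocks of three or four consecutive sites. Call a family of even operators, one per block, *rare* on a state if every product of more than $O(K)$ of them annihilates it.

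If a bounded number of families are rare, so is any family that vanishes on their common kernel in each block. Indeed, its members are sums of left multiples of the original operators. Every term of a long product then contains many factors from one original family.

Step 1 says that multiplication by $n_x$, and its adjoint, are rare on $\Phi_0,\Phi_1,\Phi_2$. The same holds for $n(\chi_x)$ on the corresponding $C_i$.

*Step 2: a constraint from incoming bonds.* Substitution (B1) commutes with multiplication, so $n(\chi_x)$ is rare on $\Phi_1$ and $\Phi_2$. For $x'=x+e_1$ and $x''=x+e_2$,

$$
n(\chi_x)=(t^2-\Delta^2)(n_{x'}+n_{x''})+\beta,\qquad \beta=\omega(a\psi_{x'},b\psi_{x''}).
$$

Hence $\beta$ is rare on $\Phi_1$ and $\Phi_2$. On two single sites, $\beta$ maps $\omega(u,\psi_{x'})\omega(v,\psi_{x''})$ to $\pm\omega(au,bv)\,n_{x'}n_{x''}$.

*Step 3: a constraint from outgoing bonds.* For the same adjacent pair in $Y_1$, define

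$$
\beta'=\omega(b^{-1}\chi_{x'},a^{-1}\chi_{x''}).
$$

Their forward neighbors are three consecutive sites $z_1,z_2,z_3$ of $Y_2$. Put $\phi_1=b^{-1}a\psi_{z_1}$, $\phi_2=\psi_{z_2}$, and $\phi_3=a^{-1}b\psi_{z_3}$. Then $\beta'=\omega(\phi_1+\phi_2,\phi_2+\phi_3)$.

The two operators $\beta$ on these sites are proportional to $\omega(\phi_1,\phi_2)$ and $\omega(\phi_2,\phi_3)$. Among states with all three sites single, their common kernel consists of the totally symmetric tensors in the $\phi$ variables. These are also annihilated by $\omega(\phi_1,\phi_3)$, and hence by $\beta'$. Thus $\beta'$ is rare on $\Phi_2$.

*Step 4: both constraints hold on one state.* Under Eq. (B1), the variables $\chi_x$, $x\in Y_1$, and the two end variables of $Y_2$ obey exactly one two-component linear relation, $\theta=0$. A polynomial vanishes under this substitution precisely when $\theta^1\theta^2$ annihilates it.

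Consequently $C^+=\theta^1\theta^2C_1$ is nonzero, and $\beta'$ is rare on it. Every family rare on $C_1$ is also rare on $C^+$, since each term of $\theta^1\theta^2$ touches at most two blocks. This includes $n(\chi_x)$, its adjoint, and the Fourier transform of $\beta$.

*Step 5: the constraints are incompatible.* On two single sites, $\beta$ and $\beta'$ test the functionals $\omega(au,bv)$ and $\omega(b^{-1}u,a^{-1}v)$. Up to nonzero factors, these are

$$
\omega\big((t\mathcal P\pm\Delta^2j)u,v\big),\qquad \mathcal P=t+\Delta(\gamma_1-\gamma_2).
$$

Since $t\neq0$ and $j=\pm J$, they span the same space as $u\cdot v$ and $\omega(\mathcal Pu,v)$.

On three single sites, the common kernel of $u\cdot v$ on both bonds is spanned by the tensors $u\otimes Ju\otimes u$. Its dual is the space of cubic polynomials in $u$. The other functional, on the two bonds, gives all linear multiples of

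$$
t|u|^2\pm\Delta\,u^T(\gamma_1-\gamma_2)u .
$$

These quadratics have no common complex root. Indeed, $|u|^2=u^Tu$ vanishes only along $(1,\pm{\rm i})$, where a nonzero real traceless symmetric form does not vanish. Their linear multiples therefore span all cubics.

The families rare on $C^+$ thus have no common kernel on a three-site block. The identity operator is then rare on $C^+$, which forces $C^+=0$ for large $n$. This is a contradiction. ∎

Deleting the $K+3$ sites supplied by the lemma leaves a nonzero state. We move it to $Y_3$ as follows. At each row, choose one hole and move the tokens on both sides toward it, starting from the ends. Each step is injective and consumes one hole.

The resulting family of maps has its common kernel inside that of $\Phi_0\mapsto\Phi_3$. By Eq. (A1), we can create at least $K$ holes on $Y_3$ while retaining a constant fraction of $\|\Phi_3\|$.

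## Appendix C: Proof of Proposition 2

We describe the inward construction. Let $K_0$ be an absolute constant large enough to accommodate a merger and its entrance and exit paths.

Cover each side of the layer carrying $\Phi'$, apart from a bounded number of sites at its ends, with the last rows of disjoint trapezoids. Use $K=K_0+1$, except for one trapezoid in the middle of each side. For these four use $K=K_1$, fixed below. Integrate out the other sites of the first three layers, and apply Appendix B to each trapezoid. The resulting norm is at least $e^{-O(r)}\|\Phi'\|$.

Call the first hole of each ordinary trapezoid, in clockwise order, a *wall*. The walls divide the layer into cells. Four *middle cells* contain the exceptional trapezoids. Every other cell has at least $K_0$ holes and a length bounded independently of $K_1$. These ordinary cells form four groups, one around each vertex.

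**Ordinary cells.** For the top group, extend the walls downward by deleting sites. The other groups are treated by rotation. Each cell now occupies a vertical strip, with at most one token per column.

Take the highest row containing a token, delete the strip's fresh sites in that row, and move its tokens down. Repetition brings all tokens into one row. Before any later downward step, a token may also move sideways into an adjacent fresh site. We can therefore gather the unoccupied columns into a lane of width at least $K_0$.

Feed the tokens into this lane one at a time and merge them there, moving the waiting tokens downward as necessary. After a bounded number of layers, one token remains in the middle of each strip.

Next merge these survivors along the contour, from both ends of the group toward its vertex. All these operations fit within $B$ layers, where $B$ is independent of $r$ and $K_1$.

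**Middle cells.** Choose $K_1=2B$. Each middle cell lies between a vertical and a horizontal wall. It is longer than $B$, so the neighboring groups do not meet within $B$ layers. Move its tokens through these layers as in Appendix B, consuming one hole per layer.

**Completion.** Beyond this band all sites are fresh. There remain four bounded clusters and four single tokens, at mutual distances of order $r$. Reduce each cluster in a strip widened by $K_0$ unoccupied columns, and merge the eight survivors along the contour.

The state is even, so the final token has only empty and double components. One of the two elimination operations in Appendix A removes it at constant cost. Delete all remaining fresh sites through the next layer.

The construction uses a bounded number of layers and $O(r)$ operations, drawn from a finite list. It therefore yields a number of modulus at least $e^{-Cr}\|\Phi'\|$.

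For the outward construction, the trapezoids and strips point outward. The middle cells then widen, so their tokens can advance without consuming holes. All other steps are unchanged. ∎
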